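\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Random nonexpansive maps in smooth Banach spaces]
{A central limit theorem for random nonexpansive maps in smooth Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(T_k)_{k\ge1}$ be i.i.d.\ nonexpansive self-maps of a subset $D$ of a separable uniformly smooth Banach space, and let the orbit $X_n=T_n\cdots T_1x$ escape at a positive linear rate. We prove that
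$$\frac{\|X_n\|-\E\|X_n\|}{\sqrt n}$$
is asymptotically normal whenever the one-step noise along the orbit is uniformly square integrable. The escape rate and the limiting variance are the mean and the variance of $\inf_{y\in D}f(T_1y-y)$, where $f$ is a deterministic linear functional. No strict contraction, loss of memory or compactness is assumed, and in finite dimensions smoothness of the norm is also necessary. The result extends to weakly dependent sequences of maps. In $2$-smooth spaces we also obtain an invariance principle and a law of the iterated logarithm, by linearising the norm of an arbitrary noisy iteration of a nonexpansive map with positive escape rate.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a non-empty subset of a separable real Banach space $E$, and let $(T_k)_{k\ge1}$ be independent, identically distributed random maps from $D$ to itself which are \emph{nonexpansive}, that is, $\|T_ky-T_kz\|\le\|y-z\|$ for all $y,z\in D$. Fix $x\in D$, assume that $\E\|T_1x\|<\infty$, and put
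$$X_0=x,\qquad X_n=T_n\cdots T_1x .$$
By Kingman's subadditive ergodic theorem the \emph{escape rate}
\begin{equation}\label{eq:lln}
\lambda=\lim_{n\to\infty}\frac{\|X_n\|}{n}
\end{equation}
exists almost surely and in $L^1$, and is constant. This paper is concerned with the question whether \eqref{eq:lln} is accompanied by a central limit theorem
\begin{equation}\label{eq:clt}
\frac{\|X_n\|-\E\|X_n\|}{\sqrt n}\longrightarrow N(0,\sigma^2)\quad\text{in distribution},
\end{equation}
where $\sigma=0$ is allowed. Since $T_1\cdots T_nx$ has the same law as $X_n$, the order of composition plays no role in this question.

The first order theory is well developed. For a single map on a Hilbert space, Pazy \cite{Pazy} proved that $T^nx/n$ converges. Kohlberg and Neyman \cite{KN81} showed that in any normed space there is a functional $f$ of norm one with $f(T^nx)/n\to\lambda$; their assumption that $D$ be convex was removed by Plant and Reich \cite{PR}. Ergodic random products were treated by Karlsson and Margulis \cite{KM} in uniformly convex spaces, and by Gou\"ezel and Karlsson \cite{GK} in arbitrary Banach spaces, where the functional becomes random.

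The central limit theorems known to us require more than nonexpansiveness. Hennion and Herv\'e \cite{HH} assume contraction in the mean, and Barrientos and Malicet \cite{BM} work with mostly contracting maps. Merlet \cite{Merlet} treats monotone, additively homogeneous maps of $\R^d$ with a memory loss property. For groups of isometries one uses linear or hyperbolic structure, as in Benoist and Quint \cite{BQ} and Mathieu and Sisto \cite{MS}. Without such assumptions, orbits need not approach each other, and the following obstructions arise.

\begin{ex}\label{ex:obstructions}
Let $x=0$ and let $(\e_k)$ be independent symmetric signs.

(a) \emph{Zero escape rate.} For $T_ky=y+\e_k$ on $\R$, the limit law of $|X_n|/\sqrt n$ is half-normal.

(b) \emph{Lack of smoothness.} Suppose that $\|v\|=1$ and that $t\mapsto\|v+tz\|$ has one-sided derivatives $a_-<a_+$ at $0$. For $T_ky=y+v+\e_kz$, the variables $(\|X_n\|-n)/\sqrt n$ converge in distribution to $\max\{a_-G,a_+G\}$, with $G$ standard normal. This limit is not Gaussian.

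(c) \emph{Large noise far from the starting point.} Let $1<\alpha<\frac43$, and let $\beta_k\le1$ be i.i.d.\ and centred, with $\P(\beta_1<-t)\sim ct^{-\alpha}$ for some $c>0$. On the Euclidean plane put $T_k(a,b)=(a+1,(b+\beta_k)^+)$. Then $\|T_k0\|\le\sqrt2$ and $X_n=(n,Y_n)$, where $Y_n$ is distributed as $\max_{0\le m\le n}\sum_{k\le m}\beta_k$. Thus $n^{-1/\alpha}Y_n$ converges in distribution to the supremum $Y$ of an $\alpha$-stable process on $[0,1]$, and $n^{1-2/\alpha}(\|X_n\|-n)\to\frac12Y^2$ in distribution. The fluctuations have order $n^{2/\alpha-1}$, which exceeds $\sqrt n$.
\end{ex}

As far as we know, it has been open whether \eqref{eq:clt} holds once these three phenomena are excluded, even in Euclidean space. We show that it does. Recall that $E^*$ is \emph{locally uniformly rotund} if $\|f\|=\|g_n\|=1$ and $\|f+g_n\|\to2$ in $E^*$ imply $\|g_n-f\|\to0$. This holds when $E$ is uniformly smooth, for instance $E=L^p$ with $1<p<\infty$, and when $E$ is smooth and finite-dimensional; see \cite{DGZ}. For $g\in E^*$ and $T:D\to D$ we write
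$$c_g(T)=\inf_{y\in D}g(Ty-y)\in[-\infty,\infty).$$

\begin{thm}\label{thm:main}
Let $E^*$ be locally uniformly rotund and let $(T_k)_{k\ge1}$ be as above, with $\lambda>0$. Put $\xi_n=X_n-\E(X_n\,|\,T_1,\dots,T_{n-1})$ and assume that the variables $\|\xi_n\|^2$ are uniformly integrable. Then
\begin{equation}\label{eq:maximin}
\lambda=\max_{\|g\|\le1}\E\,c_g(T_1),
\end{equation}
and the maximum is attained at exactly one functional $f$, which has norm one. Moreover, $c_f(T_1)$ is square integrable and
\begin{equation}\label{eq:lin}
\lim_{n\to\infty}\frac1n\Var\Big(\|X_n\|-\sum_{k=1}^nc_f(T_k)\Big)=0 .
\end{equation}
In particular, \eqref{eq:clt} holds with $\sigma^2=\Var c_f(T_1)=\lim_n\frac1n\Var\|X_n\|$.
\end{thm}

The assumption on the noise is satisfied if the steps $X_n-X_{n-1}$ are bounded in $L^p$ for some $p>2$, and also if
\begin{equation}\label{eq:unif}
\E\sup_{y\in D}\|T_1y-T_2y\|^2<\infty .
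\end{equation}
For translations it is the usual second moment condition. By Example \ref{ex:obstructions}(b), the finite-dimensional spaces in which the theorem holds are precisely the smooth ones. We do not know whether local uniform rotundity of $E^*$ is necessary in infinite dimensions. One cannot centre at $n\lambda$ in general: the map $Ty=y+1+(1+y)^{-1/3}$ on $[0,\infty)$ has $T^n0-n\sim\frac32n^{2/3}$.

In $2$-smooth spaces, whose definition is given in Section \ref{sec:norm}, we can say more, and only the conditional mean of a step has to be nonexpansive. Let $T:D\to D$ be a deterministic nonexpansive map. Following Kohlberg and Neyman \cite{KN99}, an integrable $D$-valued process $(X_n)$ adapted to a filtration $(\F_n)$ is a \emph{$T$-martingale} if $\E(X_n|\F_{n-1})=TX_{n-1}$. They proved a strong law of large numbers for these processes, and our second result identifies the next term. Call a sequence of real random variables $(\rho_n)$ \emph{negligible} if
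$$\frac{1}{\sqrt n}\max_{m\le n}|\rho_m|\to0\ \text{ in probability}\qquad\text{and}\qquad\frac{\rho_n}{\sqrt{n\log\log n}}\to0\ \text{ almost surely}.$$

\begin{thm}\label{thm:mart}
Let $E$ be $2$-smooth and let $T:D\to D$ be nonexpansive, with $\lambda=\lim_n\|T^nx\|/n>0$. Let $f$ be the unique functional of norm one with $c_f(T)=\lambda$. Let $(X_n)$ be a $T$-martingale with $X_0=x$ whose noise $\xi_n=X_n-TX_{n-1}$ is square integrable and satisfies
$$Q_n:=\sum_{k=1}^n\big(\|\xi_k\|^2+\E(\|\xi_k\|^2|\F_{k-1})\big)=O(n)\quad\text{almost surely}.$$
Then the sequence $\|X_n\|-\|T^nx\|-\sum_{k=1}^nf(\xi_k)$ is negligible.
\end{thm}

\begin{cor}\label{cor:lil}
In the setting of Theorem \ref{thm:main}, suppose that $E$ is $2$-smooth, that $D$ is closed and convex, and that \eqref{eq:unif} holds. Put $Ty=\E T_1y$ and $W_n=\|X_n\|-\|T^nx\|$. Then $(W_{\lfloor nt\rfloor}/\sqrt n)_{t\in[0,1]}$ converges in distribution in the Skorokhod space to $\sigma$ times a standard Brownian motion, and
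$$\limsup_{n\to\infty}\frac{\pm W_n}{\sqrt{2n\log\log n}}=\sigma\quad\text{almost surely}.$$
\end{cor}

Both theorems rest on placing a perturbed orbit between two time shifts of the original one, the first running ahead and the second lagging behind. The maps cannot increase the distance to either of them. To first order, a perturbation $w$ changes these two distances by $-f(w)$ and $f(w)$ respectively, so $f(w)$ is almost conserved, whatever happens to $w$ itself. A static form of this two-sided comparison occurs in Fitzpatrick's theorem \cite{Fitz} on the differentiability of a Lipschitz function at a point of maximal slope. For Theorem \ref{thm:main} we combine the comparison with the Efron--Stein inequality, applied to the remainder of a linearisation as in del Barrio and Loubes \cite{dBL}. For Theorem \ref{thm:mart} we use the technique of van Neerven and Zhu \cite{NZ}, in which contractivity is combined with a first order expansion of a power of the norm whose remainder is controlled by the Lipschitz continuity of the derivative.

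Let us add some comments on neighbouring results. For a single map, \eqref{eq:maximin} goes back to \cite{KN81}, and metric versions are due to Gaubert and Vigeral \cite{GV}. For randomised coordinate updates in Hilbert space, which form a particular class of $T$-martingales, Paeng, Park and Ryu \cite{PPR} proved a law of large numbers and an upper bound of order $n$ for the variance of $X_n$. In the generality of Theorem \ref{thm:main} no such bound holds for the vector $X_n$, so that \eqref{eq:clt} cannot be derived from a vector-valued limit theorem. Indeed, on $\ell^p$ with $1<p<2$, the maps
$$T_k(a_0,a_1,a_2,\dots)=(a_0+1,\e_k,a_1,a_2,\dots)$$
and the starting point $x=0$ give $\|X_n-\E X_n\|=n^{1/p}$. Here $\|X_n\|-\|T^n0\|\sim n^{2-p}/p$ for the mean map $T$. Taking $p\le\frac32$, we see that $2$-smoothness cannot be weakened to uniform smoothness in Theorem \ref{thm:mart}. Finally, independence is not essential for \eqref{eq:clt}; Theorem \ref{thm:stat} covers stationary sequences under a dependence condition modelled on that of Wu \cite{Wu}.

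\section{The derivative of the norm}\label{sec:norm}

A \emph{norming functional} for $u\neq0$ is a functional $g$ of norm one with $g(u)=\|u\|$. The following lemma is a version of a standard argument from renorming theory.

\begin{lem}\label{lem:lur}
Let $E^*$ be locally uniformly rotund. Then every $u\ne0$ has a unique norming functional $f_u$, and $u\mapsto f_u$ is norm continuous. If $\|f\|=1$ and $f(u_n)/\|u_n\|\to1$, then:
\begin{enumerate}
\item $\|f_{u_n}-f\|\to0$;
\item if also $\|u_n\|\to\infty$, then for every $R>0$,
$$\sup_{\|w\|\le R}\big|\,\|u_n+w\|-\|u_n\|-f(w)\big|\to0 .$$
\end{enumerate}
\end{lem}

\begin{proof}
If $g_n$ is any norming functional for $u_n$, then $\|f+g_n\|\ge(f+g_n)(u_n)/\|u_n\|\to2$, so $g_n\to f$. Applied to sequences $u_n\to u$ and a norming functional $f$ for $u$, this gives uniqueness and continuity. It also proves (1). For (2), let $\|w_n\|\le R$. For large $n$,
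$$f_{u_n}(w_n)\le\|u_n+w_n\|-\|u_n\|\le f_{u_n+w_n}(w_n),$$
and both $f_{u_n}$ and $f_{u_n+w_n}$ tend to $f$ by (1).
\end{proof}

The space $E$ is \emph{$2$-smooth} if there is a constant $C$ such that $\|u+w\|+\|u-w\|\le2+C\|w\|^2$ whenever $\|u\|=1$. Its dual is then uniformly convex, hence locally uniformly rotund. The function $\psi(u)=\frac12\|u\|^2$ is Fr\'echet differentiable, with $\psi'(0)=0$ and $\psi'(u)=\|u\|f_u$ for $u\neq0$.

\begin{lem}\label{lem:2smooth}
If $E$ is $2$-smooth, there is a constant $K$ such that for all $u,w\in E$,
\begin{align}
\|\psi'(u+w)-\psi'(u)\|&\le K\|w\|,\label{eq:lip}\\
\psi(u+w)&\le\psi(u)+\psi'(u)(w)+\tfrac K2\|w\|^2,\label{eq:taylor}\\
0\le\|u+w\|-\|u\|-f_u(w)&\le\frac{K\|w\|^2}{2\|u\|}\qquad(u\ne0).\label{eq:taylor1}
\end{align}
\end{lem}

\begin{proof}
Estimate \eqref{eq:lip} is \cite[Lemma 2.1]{NZ} with $p=q=2$; see also \cite[Lemma V.3.5]{DGZ}. Integrating it along the segment from $u$ to $u+w$ gives \eqref{eq:taylor}. The upper bound in \eqref{eq:taylor1} follows because $\psi(u+w)-\psi(u)\ge\|u\|(\|u+w\|-\|u\|)$, and the lower bound holds because $\|f_u\|=1$.
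\end{proof}

\section{A linearisation theorem for $\|X_n\|$}\label{sec:lin}

Throughout this section $E^*$ is locally uniformly rotund. Let $(\theta_j)_{j\in\Z}$ be i.i.d.\ random elements of a measurable space $\Theta$. Let $\Phi$ assign to each $\omega\in\Theta^\Z$ a nonexpansive map $\Phi(\omega):D\to D$, in such a way that $\omega\mapsto\Phi(\omega)y$ is measurable for every $y\in D$. We consider the stationary ergodic sequence
$$T_k=\Phi\big((\theta_{k+j})_{j\in\Z}\big),\qquad k\in\Z,$$
and the orbit $X_n=T_n\cdots T_1x$. Compositions, and the infima and suprema over $D$ that occur below, are measurable because $D$ is separable and the maps are continuous.

Let $(\theta_j')$ be an independent copy of $(\theta_j)$. If $Y$ is a function of $(\theta_j)$, then $Y^{(j)}$ is obtained from $Y$ by replacing the single coordinate $\theta_j$ with $\theta_j'$. The Efron--Stein inequality \cite{ES,Steele} states that
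\begin{equation}\label{eq:ES}
\Var Y\le\frac12\sum_{j\in\Z}\E|Y^{(j)}-Y|^2 .
\end{equation}
By martingale convergence and truncation, it extends from bounded functions of finitely many coordinates to every integrable real $Y$.

For $m\ge1$ and $i,j\in\Z$ we set
$$\eta_{m,j}=\|T_m^{(j)}X_{m-1}-T_mX_{m-1}\|,\qquad\delta_i=\sup_{m\ge1}\|\eta_{m,m-i}\|_{L^2},$$
and we make the following assumptions:
\begin{enumerate}
\item[(H1)] $\E\|T_1x\|<\infty$, and the escape rate \eqref{eq:lln} satisfies $\lambda>0$;
\item[(H2)] the variables $\eta_{m,j}^2$ are uniformly integrable, and $\Delta:=\sum_{i\in\Z}\delta_i<\infty$.
\end{enumerate}
A sufficient condition for (H2) is $\sum_j(\E\sup_{y\in D}\|T_0^{(j)}y-T_0y\|^2)^{1/2}<\infty$.

\begin{thm}[Linearisation]\label{thm:stat}
Assume {\rm(H1)} and {\rm(H2)}. Then \eqref{eq:maximin} holds with a unique maximiser $f$, which has norm one. Moreover, $c_f(T_1)\in L^2$, and \eqref{eq:lin} and \eqref{eq:clt} hold, with
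$$\sigma^2=\sum_{k\in\Z}\Cov\big(c_f(T_0),c_f(T_k)\big)=\lim_{n\to\infty}\frac1n\Var\|X_n\| .$$
\end{thm}

Conjugating all maps by a translation leaves $c_g(T_k)$ and $\eta_{m,j}$ unchanged and alters $\|X_n\|$ by a bounded amount. We may therefore take $x=0$. For $j\le m$ we write
$$X_{j,m}=T_m\cdots T_{j+1}0,\qquad Z_n=X_{-n,0}=T_0T_{-1}\cdots T_{1-n}0,\qquad a_n=\E\|X_n\| .$$
Thus $Z_n$ has the same law as $X_n$, and $a_n/n\to\lambda$. Since $T_m^{(j)}$ is nonexpansive, induction on $n$ gives
\begin{equation}\label{eq:pert}
\|X_n^{(j)}-X_n\|\le\sum_{m=1}^n\eta_{m,j}.
\end{equation}

The proof of the theorem requires three lemmas, in which (H1) and (H2) are in force. The first shows that the functional of Gou\"ezel and Karlsson is deterministic.

\begin{lem}\label{lem:f}
There is a deterministic $f\in E^*$ of norm one such that $f(Z_n)/n\to\lambda$ and $\|Z_n\|/n\to\lambda$ almost surely.
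\end{lem}

\begin{proof}
We use \cite[Corollary 1.4]{GK}. It asserts that if $S$ is an ergodic probability preserving transformation and $\Phi(\omega)$ are nonexpansive self-maps of a subset of a Banach space with $\E\|\Phi x\|<\infty$, then for almost every $\omega$ there is a functional $f^\omega$ of norm one such that the points $z_n=\Phi(\omega)\Phi(S\omega)\cdots\Phi(S^{n-1}\omega)x$ satisfy $\lim f^\omega(z_n)/n=\lim\|z_n\|/n$. Taking for $S$ the inverse shift, we obtain
$$\lim_{n\to\infty}\frac{f^\omega(Z_n)}n=\lim_{n\to\infty}\frac{\|Z_n\|}n=\lambda>0\quad\text{almost surely}.$$
Lemma \ref{lem:lur} gives $f^\omega=\lim_nf_{Z_n}$, so $f^\omega$ is a measurable function of $(\theta_j)$.

Fix $j$. By stationarity and \eqref{eq:pert}, $\E\|Z_n^{(j)}-Z_n\|^2\le\Delta^2$ for all $n$. Hence $\|Z_n^{(j)}-Z_n\|/n\to0$ almost surely, by the Borel--Cantelli lemma, and Lemma \ref{lem:lur} shows that $f_{Z_n^{(j)}}\to f^\omega$ as well. Resampling $\theta_j$ therefore does not change $f^\omega$. By \eqref{eq:ES}, $f^\omega(y)$ is almost surely constant for each $y\in E$. As $E$ is separable, $f^\omega$ is almost surely constant.
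\end{proof}

From now on $f$ denotes this functional, and we abbreviate
$$c_m=c_f(T_m),\qquad e_m=f(X_m-X_{m-1})-c_m\ge0 .$$

\begin{lem}\label{lem:c}
We have $\E c_1=\lambda$, and $\E c_g(T_1)<\lambda$ for every $g\ne f$ with $\|g\|\le1$. Moreover,
\begin{equation}\label{eq:defect}
\sum_{m=1}^n\E e_m\le a_n-n\lambda=o(n).
\end{equation}
\end{lem}

\begin{proof}
Put $Z_n^+=T_1Z_n$. The sequence $(Z_n^+)$ has the same law as $(Z_{n+1})$, so almost surely Lemma \ref{lem:lur}(2) applies to both $(Z_n)$ and $(Z_n^+)$. For every $y\in D$ the inequality $\|Z_n^+-T_1y\|\le\|Z_n-y\|$ then yields
$$\|Z_n^+\|-f(T_1y)\le\|Z_n\|-f(y)+o(1).$$
It follows that $\limsup_n(\|Z_n^+\|-\|Z_n\|)\le c_1$ almost surely. Both $c_1$ and $\|Z_n^+\|-\|Z_n\|$ are bounded above by the integrable variable $\|T_10\|$. By Fatou's lemma,
$$\E c_1\ge\limsup_{n\to\infty}(a_{n+1}-a_n)\ge\lambda .$$
On the other hand, for any $g$ with $\|g\|\le1$, telescoping gives
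$$\sum_{k=1-n}^0c_g(T_k)\le g(Z_n)\le\|Z_n\| ,$$
so $\E c_g(T_1)\le\lambda$. If equality holds, then $g(Z_n)/n\to\lambda$ almost surely by Birkhoff's theorem. In that case $\|g\|=1$, and $g=\lim_nf_{Z_n}=f$ by Lemma \ref{lem:lur}. Finally, $\sum_{m\le n}\E e_m=\E f(X_n)-n\lambda$, which proves \eqref{eq:defect}.
\end{proof}

The next lemma is the main point. It says that moving the orbit by a bounded vector $w$ at a late time changes the norm at any later time by approximately $f(w)$.

\begin{lem}\label{lem:response}
For $R>0$ and $n\ge k\ge0$ put
$$\Gamma_{k,n}(R)=\sup_{y\in D,\ \|y-X_k\|\le R}\big|\,\|T_n\cdots T_{k+1}y\|-\|X_n\|-f(y-X_k)\big| .$$
Then $\lim_{k\to\infty}\sup_{n\ge k}\P(\Gamma_{k,n}(R)>\e)=0$ for all $R,\e>0$.
\end{lem}

\begin{proof}
Fix $R,\e>0$, and call $u\in E$ \emph{flat} if
$$\big|\,\|u+w\|-\|u\|-f(w)\big|\le\e\quad\text{whenever }\|w\|\le R .$$
By Lemma \ref{lem:lur}(2) there is an $r>0$ such that every $u$ with $\|u\|\ge r$ and $f(u)\ge(1-\frac1r)\|u\|$ is flat.

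For an integer $L\ge1$ we compare $X_m$ with the orbits started at times $-L$ and $L$:
$$u_m=X_{-L,m}-X_m\quad(m\ge0),\qquad v_m=X_m-X_{L,m}\quad(m\ge L).$$
The sequences $(u_m)_{m\ge0}$ and $(v_{m+L})_{m\ge0}$ have the same law, and their norms are non-increasing. In particular $f(u_m)\le\|u_m\|\le\|u_0\|=\|Z_L\|$. By stationarity and Lemma \ref{lem:c},
$$\E f(u_m)=\E f(X_{m+L}-X_m)\ge L\lambda,\qquad\text{so that}\qquad\E\big(\|Z_L\|-f(u_m)\big)\le a_L-L\lambda=o(L).$$
Thus $f(u_m)/L$ and $\|u_m\|/L$ tend to $\lambda$ in probability as $L\to\infty$, uniformly in $m$. We fix $L$ so large that each $u_m$, and hence each $v_m$, is flat with probability at least $1-\e$.

For this $L$ the sequences $\|u_m\|$ and $\|v_m\|$ converge almost surely, by monotonicity. Also, by Lemma \ref{lem:f}, $X_n$ is flat with probability tending to one. We can therefore choose $k_0\ge L$ such that, for all $n\ge k\ge k_0$, the following holds with probability at least $1-7\e$:
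\begin{equation}\label{eq:good}
u_k,\,u_n,\,v_k,\,v_n,\,X_n\ \text{are flat},\qquad\|u_k\|-\|u_n\|\le\e,\qquad\|v_k\|-\|v_n\|\le\e .
\end{equation}

Suppose that \eqref{eq:good} holds, and let $y\in D$ satisfy $\|y-X_k\|\le R$. Put $F=T_n\cdots T_{k+1}$, $w=y-X_k$ and $\tilde w=Fy-X_n$. Then $\|\tilde w\|\le\|w\|\le R$. Applying the nonexpansive map $F$ to the pairs $(X_{-L,k},y)$ and $(y,X_{L,k})$, we find
$$\|u_n-\tilde w\|\le\|u_k-w\|,\qquad\|v_n+\tilde w\|\le\|v_k+w\| .$$
By \eqref{eq:good}, the first inequality gives $f(w)-f(\tilde w)\le3\e$ and the second gives $f(\tilde w)-f(w)\le3\e$. Since $X_n$ is flat, $\big|\,\|Fy\|-\|X_n\|-f(w)\big|\le4\e$. We have shown that $\P(\Gamma_{k,n}(R)>4\e)\le7\e$ for $n\ge k\ge k_0$, and $\e$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
The assertions about \eqref{eq:maximin} are contained in Lemma \ref{lem:c}. The rest is proved in three steps.

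\smallskip
\emph{Step 1} -- We first bound the effect of resampling on $c_m$. Testing the infimum that defines $c_m^{(j)}$ at the point $X_{m-1}$, we get
$$(c_m^{(j)}-c_m)^+\le e_m+\eta_{m,j}.$$
For fixed $i=m-j$ the law of the left-hand side does not depend on $m$. By \eqref{eq:defect}, $e_m\to0$ in probability along a subsequence. Truncating at a level $M$, passing to the limit along this subsequence and then letting $M\to\infty$, we obtain $\|(c_m^{(j)}-c_m)^+\|_{L^2}\le\delta_i$. Exchanging $\theta_j$ and $\theta_j'$ shows that $c_m^{(j)}-c_m$ is symmetric. Hence
\begin{equation}\label{eq:cdep}
\|c_m^{(j)}-c_m\|_{L^2}\le\sqrt2\,\delta_{m-j}.
\end{equation}
In particular $c_m\in L^2$, by \eqref{eq:ES}.

By \cite[Proposition 2 and Theorem 1]{EVW}, every stationary square integrable sequence of the form $Y_k=h((\theta_{k+j})_j)$ with $\sum_k\|Y_k^{(0)}-Y_k\|_{L^2}<\infty$ has absolutely summable covariances. Moreover, with $\sigma^2=\sum_k\Cov(Y_0,Y_k)$, the sums $n^{-1/2}\sum_{k=1}^n(Y_k-\E Y_k)$ have variance tending to $\sigma^2$ and converge in distribution to $N(0,\sigma^2)$. By \eqref{eq:cdep} this applies to $(c_k)$, so only \eqref{eq:lin} remains to be proved. Put $U_n=\|X_n\|-\sum_{m=1}^nc_m$. In view of \eqref{eq:ES} it suffices to show that
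\begin{equation}\label{eq:goal}
\sum_{j\in\Z}\E|U_n^{(j)}-U_n|^2=o(n).
\end{equation}

\smallskip
\emph{Step 2} -- We reduce \eqref{eq:goal} to a statement about convergence in probability. The variable
$$\tilde\eta_{m,j}=\|T_m^{(j)}X_{m-1}^{(j)}-T_mX_{m-1}^{(j)}\|$$
has the same law as $\eta_{m,j}$. Put
$$\zeta_{m,j}=\eta_{m,j}+\tilde\eta_{m,j}+|c_m^{(j)}-c_m|,\qquad A_j=\sum_{m\ge1}\zeta_{m,j}.$$
Then $\|\zeta_{m,j}\|_{L^2}\le4\delta_{m-j}$, and for each fixed value of $m-j$ the squares $\zeta_{m,j}^2$ are uniformly integrable. Since $\sum_i\delta_i<\infty$, the family $(A_j^2)_{j\in\Z}$ is uniformly integrable too. By \eqref{eq:pert},
$$|U_n^{(j)}-U_n|\le\sum_{m=1}^n\zeta_{m,j}\le A_j .$$
The indices outside $[1,n]$ thus contribute
$$\sum_{j\notin[1,n]}\E|U_n^{(j)}-U_n|^2\le16\Delta\sum_{j\notin[1,n]}\sum_{m=1}^n\delta_{m-j}=16\Delta\sum_{i\in\Z}\min\{|i|,n\}\,\delta_i=o(n),$$
by dominated convergence. For the other indices we use that, for $M\ge1$,
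$$|U_n^{(j)}-U_n|^2\le M^2\big(|U_n^{(j)}-U_n|\wedge1\big)+A_j^2\,1_{\{A_j>M\}} .$$
Consequently \eqref{eq:goal} will follow from
\begin{equation}\label{eq:goal2}
\lim_{n\to\infty}\frac1n\sum_{j=1}^n\E\big(|U_n^{(j)}-U_n|\wedge1\big)=0 .
\end{equation}

\smallskip
\emph{Step 3} -- Fix an integer $J\ge0$ and let $J<j\le n-J$. Put $l=j-J-1$, $k=j+J$ and $F=T_n\cdots T_{k+1}$. By the definition of $e_m$,
$$f(X_k^{(j)}-X_k)=f(X_l^{(j)}-X_l)+\sum_{|m-j|\le J}\big(c_m^{(j)}-c_m+e_m^{(j)}-e_m\big).$$
Writing $G_{n,j}=\|FX_k^{(j)}\|-\|X_n\|-f(X_k^{(j)}-X_k)$, we obtain the identity
\begin{align*}
U_n^{(j)}-U_n&=G_{n,j}+\sum_{|m-j|\le J}(e_m^{(j)}-e_m)\\
&\qquad+\big(\|X_n^{(j)}\|-\|FX_k^{(j)}\|\big)+f(X_l^{(j)}-X_l)-\sum_{\substack{1\le m\le n\\|m-j|>J}}(c_m^{(j)}-c_m).
\end{align*}
The induction that gave \eqref{eq:pert} also gives $\|X_n^{(j)}-FX_k^{(j)}\|\le\sum_{m=k+1}^n\tilde\eta_{m,j}$. Together with \eqref{eq:pert} at time $l$, this bounds the absolute value of the second line by $\sum_{m\ge1,\,|m-j|>J}\zeta_{m,j}$. Therefore
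$$\E\big(|U_n^{(j)}-U_n|\wedge1\big)\le\E(|G_{n,j}|\wedge1)+2\sum_{|m-j|\le J}\E e_m+4\sum_{|i|>J}\delta_i .$$
Since $\E\|X_k^{(j)}-X_k\|\le\Delta$, for every $R>0$ we have
$$\E(|G_{n,j}|\wedge1)\le\E(\Gamma_{k,n}(R)\wedge1)+\Delta/R .$$
By Lemma \ref{lem:response}, the left-hand side tends to $0$ as $j\to\infty$, uniformly in $n\ge j+J$. We now average over $j$ and use \eqref{eq:defect}. The $2J$ omitted indices contribute at most $2J/n$, so the upper limit of the averages in \eqref{eq:goal2} is at most $4\sum_{|i|>J}\delta_i$. Letting $J\to\infty$ completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:mart}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Extend $(T_k)$ to a two-sided i.i.d.\ sequence and take $\theta_k=T_k$, the set of nonexpansive maps being equipped with the $\sigma$-algebra generated by the point evaluations. Then $\eta_{m,j}=0$ for $j\ne m$, and $\eta_{m,m}=\|\xi_m^{(m)}-\xi_m\|$, where $\xi_m^{(m)}$ has the same law as $\xi_m$. Hence (H2) holds and Theorem \ref{thm:stat} applies. The variables $c_f(T_k)$ are independent, so $\sigma^2=\Var c_f(T_1)$.
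\end{proof}

Applied to a constant sequence of maps, Theorem \ref{thm:main} provides the functional $f$ in Theorem \ref{thm:mart}. We also need a maximal form of an inequality of Bercu and Touati \cite{BT}.

\begin{lem}\label{lem:BT}
Let $M_n=\sum_{k=1}^nd_k$ be a real square integrable martingale with $M_0=0$, and put $V_n=\sum_{k=1}^n(d_k^2+\E(d_k^2|\F_{k-1}))$. For all $t,v>0$,
$$\P\Big(\max_{m\le n}|M_m|\ge t,\ V_n\le v\Big)\le2e^{-t^2/(2v)} .$$
\end{lem}

\begin{proof}
The inequality $e^{z-z^2/2}\le1+z+z^2/2$, valid for real $z$, shows that $\exp(aM_m-\frac12a^2V_m)$ is a supermartingale for every $a\in\R$. Apply the maximal inequality for positive supermartingales with $a=\pm t/v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mart}]
As before we may take $x=0$. Write
$$x_m=T^m0,\qquad y_m=X_m-x_m,\qquad S_m=\sum_{k=1}^mf(\xi_k),\qquad\rho_m=\|X_m\|-\|x_m\|-S_m .$$
The vector $\tilde y_m=TX_{m-1}-Tx_{m-1}$ is $\F_{m-1}$-measurable, and
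$$y_m=\tilde y_m+\xi_m,\qquad\|\tilde y_m\|\le\|y_{m-1}\| .$$
As $\kappa\to\infty$, the events $\Omega_\kappa=\{Q_m\le\kappa^2m\text{ for all }m\}$ increase to an event of full probability. Fix $\kappa>0$, and let $s=s_n$ satisfy $s_n\ge\kappa\sqrt n$ and $s_n=o(n)$. We shall prove that for every $\e>0$ and all large $n$,
\begin{equation}\label{eq:md}
\P\Big(\Omega_\kappa\cap\Big\{\max_{m\le n}|\rho_m|>\e s\Big\}\Big)\le5p_n,\qquad p_n:=2\exp\Big(-\frac{s^2}{2\kappa^2n}\Big).
\end{equation}
We work on $\Omega_\kappa$, and call a subset of $\Omega_\kappa$ \emph{exceptional} if it has probability at most $p_n$. By Lemma \ref{lem:BT}, if $(g_k)$ is a predictable $E^*$-valued sequence with $\|g_k\|\le\beta$, and if $1\le N\le n$, then outside an exceptional set
\begin{equation}\label{eq:tool}
\max_{m\le N}\Big|\sum_{k=1}^mg_k(\xi_k)\Big|\le\beta s\sqrt{N/n}.
\end{equation}

\smallskip
\emph{Step 1} -- Let $B=2+\sqrt K$, with $K$ as in Lemma \ref{lem:2smooth}. We claim that for each $1\le N\le n$, outside an exceptional set,
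\begin{equation}\label{eq:apriori}
\max_{m\le N}\|y_m\|\le Bt,\qquad\text{where }t=s\sqrt{N/n}.
\end{equation}
This is a discrete form of the maximal estimate in \cite{NZ}; for linear contractions see also \cite{NV}. By \eqref{eq:taylor},
$$\psi(y_m)\le\psi(y_{m-1})+\psi'(\tilde y_m)(\xi_m)+\tfrac K2\|\xi_m\|^2 .$$
Let $\tau$ be the first $m$ with $\|y_m\|>Bt$, and apply \eqref{eq:tool} to $g_k=1_{\{k\le\tau\}}\psi'(\tilde y_k)$, whose norm is at most $Bt$. Note that $Q_N\le\kappa^2N\le t^2$. If $\tau\le N$, summation up to $\tau$ gives $\frac12B^2t^2<Bt^2+\frac K2t^2$. This is impossible because $B^2\ge2B+K$, and the claim follows.

Now fix $\Lambda\ge1$ and put $L=\lceil\Lambda s\rceil$ and $h=L\lambda$. Then $L\to\infty$ and $L=o(n)$. Apply \eqref{eq:apriori} with $N=n$ and with $N=L$, and \eqref{eq:tool} with $g_k=f$ and $N=L$. Outside three exceptional sets we get
\begin{equation}\label{eq:three}
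\max_{m\le n}\|y_m\|\le Bs,\qquad\max_{m\le L}\big(\|y_m\|+|S_m|\big)\le(B+1)s\sqrt{L/n}=o(s).
\end{equation}
Here and below, the $o$-terms are deterministic and uniform in $m$.

\smallskip
\emph{Step 2} -- We compare $f(y_m)$ with $S_m$. The vectors $u_m=x_{m+L}-x_m$ satisfy
$$h\le f(u_m)\le\|u_m\|\le\|x_L\|=h+o(s).$$
By Lemma \ref{lem:lur}(1), therefore, $\gamma:=\sup_m\|\psi'(u_m)-hf\|=o(s)$. We also use the elementary bound
\begin{equation}\label{eq:fenchel}
\psi(v)\ge hf(v)-\tfrac12h^2,\qquad v\in E .
\end{equation}

First consider $v_m=x_{m+L}-X_m=u_m-y_m$. Since $u_m-\tilde y_m=Tx_{m+L-1}-TX_{m-1}$ has norm at most $\|v_{m-1}\|$, \eqref{eq:taylor} gives
$$\psi(v_m)\le\psi(v_{m-1})-hf(\xi_m)-g_m(\xi_m)+\tfrac K2\|\xi_m\|^2,\qquad g_m=\psi'(u_m-\tilde y_m)-hf .$$
By \eqref{eq:lip}, $\|g_m\|\le\gamma+KBs$ on the $\F_{m-1}$-measurable event $\{\|y_{m-1}\|\le Bs\}$. We apply \eqref{eq:tool}, with $N=n$, to $g_m$ multiplied by the indicator of this event. When \eqref{eq:three} holds, all these indicators equal one. Summing and using \eqref{eq:fenchel}, we find that outside a fourth exceptional set, for all $m\le n$,
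$$\tfrac12h^2-hf(y_m)\le\psi(v_m)\le\psi(x_L)-hS_m+(\gamma+KBs)s+\tfrac K2s^2 .$$
As $\psi(x_L)=\frac12h^2+o(s^2)$, this yields $S_m-f(y_m)\le K(B+1)s^2/h+o(s)$.

Next consider $w_m=X_m-x_{m-L}=u_{m-L}+y_m$ for $m\ge L$. For $m>L$ we have $\|u_{m-L}+\tilde y_m\|\le\|w_{m-1}\|$, and so
$$\psi(w_m)\le\psi(w_{m-1})+hf(\xi_m)+\tilde g_m(\xi_m)+\tfrac K2\|\xi_m\|^2,\qquad\tilde g_m=\psi'(u_{m-L}+\tilde y_m)-hf .$$
The functionals $\tilde g_m$ obey the same bound as $g_m$. Outside a fifth exceptional set we obtain, for $L\le m\le n$,
$$\tfrac12h^2+hf(y_m)\le\psi(w_m)\le\psi(x_L+y_L)+h(S_m-S_L)+(\gamma+KBs)s+\tfrac K2s^2 .$$
By \eqref{eq:three}, $\psi(x_L+y_L)\le\frac12h^2+o(s^2)$ and $|S_L|=o(s)$. Combining the two comparisons, we arrive at
\begin{equation}\label{eq:squeeze}
\max_{L\le m\le n}|f(y_m)-S_m|\le K(B+1)\frac{s^2}h+o(s).
\end{equation}

\smallskip
\emph{Step 3} -- For $m\ge L$ we have $\|x_m\|\ge f(x_m)\ge m\lambda\ge h$, and $\sup_{m\ge L}\|f_{x_m}-f\|\to0$ by Lemma \ref{lem:lur}(1). Hence \eqref{eq:taylor1} and \eqref{eq:three} give
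$$\max_{L\le m\le n}\big|\,\|X_m\|-\|x_m\|-f(y_m)\big|\le KB^2\frac{s^2}{h}+o(s).$$
For $m\le L$, \eqref{eq:three} gives $|\rho_m|\le\|y_m\|+|S_m|=o(s)$. Together with \eqref{eq:squeeze} and $h\ge\Lambda\lambda s$, this shows that outside five exceptional sets
$$\max_{m\le n}|\rho_m|\le\Big(\frac{K(B^2+B+1)}{\Lambda\lambda}+o(1)\Big)s .$$
Choosing $\Lambda$ large proves \eqref{eq:md}.

With $s_n=A\kappa\sqrt n$ and $A\ge1$, the bound in \eqref{eq:md} is $10e^{-A^2/2}$. Since $\e$, $A$ and $\kappa$ are arbitrary, $n^{-1/2}\max_{m\le n}|\rho_m|\to0$ in probability. With $s_n=2\kappa\sqrt{n\log\log n}$ the bound is $10(\log n)^{-2}$, which is summable along the powers of $2$. By the Borel--Cantelli lemma, $\rho_n=o(\sqrt{n\log\log n})$ almost surely on each $\Omega_\kappa$, and hence almost surely.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lil}]
We keep the notation $f$, $c_k$, $e_k$ of Section \ref{sec:lin}, and let $\F_k=\sigma(T_1,\dots,T_k)$. The mean map $T$ is a nonexpansive self-map of $D$, and $(X_n)$ is a $T$-martingale. Let $T_0$ be a further independent copy of $T_1$, and put
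$$b_k=\E\Big(\sup_{y\in D}\|T_ky-T_0y\|\ \Big|\ T_k\Big),\qquad k\ge1 .$$
These variables are i.i.d.\ and square integrable, and they satisfy $\|\xi_k\|\le b_k$ and $|c_k-\lambda|\le b_k$. In particular $Q_n=O(n)$ almost surely.

Since $f(Ty-y)\ge\E c_1=\lambda$ for all $y\in D$, the escape rate of $T$ is at least $\lambda$. Thus Theorem \ref{thm:mart} applies. It shows that $W_n/n\to0$ in probability, so the escape rate of $T$ equals $\lambda$. By uniqueness, the functional associated with $T$ is $f$. Hence $W_n-\sum_{k\le n}f(\xi_k)$ is negligible.

Consider the martingale differences
$$d_k=f(\xi_k)-(c_k-\lambda)=e_k-\E(e_k|\F_{k-1}),\qquad|d_k|\le2b_k .$$
Almost surely, $0\le\sum_{k\le n}e_k\le\|X_n-x\|-\sum_{k\le n}c_k=o(n)$. Also $\sum_{k\le n}d_k=o(n)$ almost surely, by the strong law for $L^2$-bounded martingale differences. It follows that $\sum_{k\le n}\E(e_k|\F_{k-1})=o(n)$, and therefore
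$$\sum_{k\le n}\big(|d_k|+\E(|d_k|\,|\,\F_{k-1})\big)=o(n)\quad\text{almost surely}.$$
For every $M>0$ we have $d_k^2\le2M|d_k|+4b_k^21_{\{b_k>M\}}$. Letting first $n\to\infty$ and then $M\to\infty$, we see that the quantity $V_n$ of Lemma \ref{lem:BT} is $o(n)$ almost surely.

Apply that lemma with $v=\e^2n$. For $t=\sqrt{\e n}$ the bound is $2e^{-1/(2\e)}$, and for $t=2\e\sqrt{n\log\log n}$ it is $2(\log n)^{-2}$. As at the end of the preceding proof, this shows that $\sum_{k\le n}d_k$ is negligible. Consequently $W_n-\sum_{k\le n}(c_k-\lambda)$ is negligible. The corollary now follows from the theorems of Donsker and of Hartman and Wintner, applied to the i.i.d.\ sequence $(c_k)$.
\end{proof}

\end{document}
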